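\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

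\title{Bounding fusion categories by rank and exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Frobenius-Perron dimension of an arbitrary complex fusion category explicitly in terms of its rank and the primes dividing the norm of its global dimension. For spherical categories these are the primes dividing the Frobenius-Schur exponent, so finiteness for given rank and exponent becomes effective. No braiding, pivotal structure or commutativity of the fusion rules is assumed. The proof shows that every fusion category has a smallest fusion subcategory of integer index, and bounds this subcategory without reference to the rank.
\end{abstract}

\maketitle

\section{Introduction}

A unitary fusion category $\mcC$ is the input of a string-net model \cite{LW}. The simple objects of $\mcC$ label the excitations on a gapped boundary of the model \cite{KK}, and their number is the rank of $\mcC$. The anyons in the bulk are described by the Drinfeld center $\mcZ(\mcC)$, and the least common order of their twists is the Frobenius-Schur exponent of $\mcC$. It is natural to ask how large $\mcC$ can be once these two numbers are fixed.

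Ostrik asked whether there are only finitely many fusion categories of each rank \cite{O1}. The answer is affirmative for weakly integral categories \cite[Proposition 8.38]{ENO}, for modular categories \cite{BNRW}, and more generally for braided ones \cite{JMNR}. There are also classifications in ranks two, three and four \cite{O1,O3,DPP}. The argument of \cite{BNRW} applies to any fusion category, provided that one fixes the primes dividing the dimension along with the rank. But it rests on the finiteness theorem for $S$-unit equations \cite{Ev}, which is ineffective: it gives no bound on the dimension, and hence no way to tell when a list of examples is complete.

An explicit bound for modular categories was requested in \cite[Question 4.6]{BNRW}, and was recently found by Li \cite{Li}, who proved $\FPdim(\mcC)\leq\exp(90\cdot 2^rr^7)$ in rank $r$. His proof estimates the M\"uger centralizer of the largest weakly integral subcategory, using the Galois action on simple objects. A general fusion category has neither centralizers nor such an action. Nor can Li's bound simply be applied to $\mcZ(\mcC)$, whose rank is not known to be bounded by a function of the rank of $\mcC$.

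In this paper we make finiteness for given rank and exponent effective for all fusion categories. If $\mcC$ has rank $r$ and $R$ is the product of the primes dividing the norm of $\dim(\mcC)$, we show that
\[
\log\FPdim(\mcC)\leq 6\cdot 2^r\,r^{9/2}R^{3/2}\log(15rR).
\]
In place of the centralizer we use the smallest fusion subcategory of integer index, which we call the irrational core. Its dimension is estimated following Li's arithmetic strategy, but in terms of the number of formal codegrees up to rational multiples rather than the rank. The dependence of $\log\FPdim$ of the core on this number is optimal up to a logarithmic factor. We do not answer Ostrik's question itself, which amounts to removing $R$ from the bound.

\section{Formal Codegrees and Irrational Cores}

All fusion categories are over $\CC$, and we refer to \cite{ENO} for their basic theory. Let $\mcC$ be a fusion category of rank $r$, let $\Irr(\mcC)$ be its set of simple classes, and let $K_0(\mcC)$ be its Grothendieck ring. The algebra $K_0(\mcC)\ot\CC$ is semisimple. We write $\tau$ for the functional on it that extracts the coefficient of $\one$.

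For an irreducible representation $E$ of this algebra, the element $\sum_{X\in\Irr(\mcC)}\Tr_E(X)X^*$ equals $f_Ee_E$, where $e_E$ is the primitive central idempotent of $E$ and $f_E$ is a positive algebraic integer, the \textbf{formal codegree} of $E$ \cite{O2}. We have \cite[Section 2]{O3}
\begin{equation}\label{eq:trace}
\tau=\sum_E\frac{\Tr_E}{f_E},\qquad\text{and in particular}\qquad \sum_E\frac{\dim E}{f_E}=1.
\end{equation}
The character $\FPdim$ has formal codegree $\FPdim(\mcC)$. If $\mcC$ is spherical, the categorical dimension is a character with formal codegree $\dim(\mcC)$.

The group $\Gamma=\Gal(\ol\Q/\Q)$ permutes the representations $E$, with $e_{\sigma E}=\sigma(e_E)$ and $f_{\sigma E}=\sigma(f_E)$. Each $E$ is defined over a cyclotomic field \cite[Theorem 8.51]{ENO}. So the $f_E$ are totally positive, and they generate a real abelian field $K$. We put $G=\Gal(K/\Q)$ and $\delta=|G|$. The \textbf{index} of a fusion subcategory $\mcD\subset\mcC$ is $\FPdim(\mcC)/\FPdim(\mcD)$.

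\begin{remark}\label{rem:basic}
\begin{enumerate}
\item The index is always an algebraic integer \cite[Proposition 8.15]{ENO}. Thus it is an integer as soon as it is rational.
\item Every eigenvalue of the class of an object $X$ has absolute value at most $\FPdim(X)$. In particular $\FPdim(\mcC)$ is the largest of its Galois conjugates.
\item A \emph{valuation over} a prime $p$ will mean a valuation $v$ of $\ol\Q$ extending the $p$-adic valuation $v_p$, so that $v(p)=1$. Suppose that $x\in K^\times$ and that $\sigma(x)/x$ is a unit for every $\sigma\in G$. Then $v(x)$ is the same for all $v$ over $p$. We denote it by $v_p(x)$, and we have $|N_{K/\Q}(x)|=\prod_p p^{\delta v_p(x)}$.
\end{enumerate}
\end{remark}

\begin{definition}
The \textbf{radical} $R(\mcC)$ is the product of the primes that divide the norm of some formal codegree. Two irreducible representations $E,E'$ are \textbf{commensurable} if $f_E/f_{E'}\in\Q$. We denote the commensurability classes by $\Pi_0,\dots,\Pi_{s-1}$, where $\FPdim\in\Pi_0$. The \textbf{idempotent} and the \textbf{weight} of $\Pi_i$ are
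\[
e_i=\sum_{E\in\Pi_i}e_E,\qquad w_i=\tau(e_i)=\sum_{E\in\Pi_i}\frac{\dim E}{f_E}.
\]
\end{definition}

Notice that $w_i$ is a rational multiple of $1/f_E$ for each $E\in\Pi_i$. Hence $w_i/w_j$ is irrational for $i\neq j$. The weights are permuted by $G$, and they lie in $(0,1]$ by \eqref{eq:trace}.

\subsection{Properties}

Ostrik proved that the ratios $f_E/\sigma(f_E)$ are units \cite[Theorem 1.2]{O2}. We need to know that, for fixed $\sigma$, they are the eigenvalues of a single object. This follows from his description of the center, which we quote from \cite[Section 2.3 and Theorem 2.13]{O3} in the form given in \cite[Section 2]{S}.

Let $\mcC$ be spherical, let $D=\dim(\mcC)$, let $F:\mcZ(\mcC)\to\mcC$ be the forgetful functor, and let $S$ be the unnormalized $S$-matrix of $\mcZ(\mcC)$. For $Z\in\mcZ(\mcC)$ the class of $F(Z)$ is central, so it acts on $E$ by a scalar $\psi_E(Z)$. Then for each $E$ there is a simple object $A_E\in\mcZ(\mcC)$ such that
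\begin{equation}\label{eq:center}
\dim(A_E)=\frac{D}{f_E},\qquad S_{A_E,Z}=\frac{D}{f_E}\,\psi_E(Z)\quad\text{for all simple }Z\in\mcZ(\mcC).
\end{equation}

\begin{prop}\label{prop:Y}
Let $\mcC$ be any fusion category.
\begin{enumerate}
\item[(a)] For each $\sigma\in\Gamma$ there is an object $Y_\sigma\in\mcC$ whose class $y_\sigma$ acts on every $E$ by the scalar $f_E/\sigma(f_E)$.
\item[(b)] $\dim(\mcC)/f_E$ is an algebraic integer for every $E$. In particular $R(\mcC)$ divides the norm of $\dim(\mcC)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\mcC$ be spherical. Then (b) is immediate from \eqref{eq:center}. As in \cite{S}, let $A_\sigma$ be the simple object of $\mcZ(\mcC)$ attached to the character $\sigma\circ\dim$, whose formal codegree is $\sigma(D)$. Since $S$ is symmetric, \eqref{eq:center} gives
\[
\frac{D}{f_E}\,\psi_E(A_\sigma)=S_{A_E,A_\sigma}=S_{A_\sigma,A_E}
=\frac{D}{\sigma(D)}\,\sigma\!\left(\frac{D}{f_E}\right)=\frac{D}{\sigma(f_E)}.
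\]
So we may take $Y_\sigma=F(A_\sigma)$.

In general there are a spherical fusion category $\tilde\mcC$ of dimension $2\dim(\mcC)$ and a tensor functor $\tilde\mcC\to\mcC$ that induces a two-to-one map $\Irr(\tilde\mcC)\to\Irr(\mcC)$ \cite[Remark 3.1 and Proposition 5.14]{ENO}. The pullback of $E$ to $K_0(\tilde\mcC)$ is irreducible, and by definition it has formal codegree $2f_E$. Hence (b) for $\tilde\mcC$ implies (b) for $\mcC$, and the image in $\mcC$ of the object $Y_\sigma$ of $\tilde\mcC$ satisfies (a).
\end{proof}

The class $y_\sigma$ is determined by its action on the representations $E$, so it depends only on the image of $\sigma$ in $G$.

\begin{corollary}\label{cor:basic}
With the notation above:
\begin{enumerate}
\item[(a)] $y_\sigma=\sum_i\lambda_i(\sigma)e_i$, where $\lambda_i(\sigma)=\sigma(w_i)/w_i$ is a totally positive unit.
\item[(b)] The $e_i$ are the primitive idempotents of the subalgebra generated by the $y_\sigma$.
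\item[(c)] $K=\Q(\FPdim(\mcC))$ and $\delta\leq s\leq r$.
\item[(d)] Every prime that ramifies in $K$ divides $R(\mcC)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $E\in\Pi_i$ we have $f_E/\sigma(f_E)=\sigma(w_i)/w_i$. This number is an eigenvalue of an integer matrix, and its norm is $1$.

(b) If $\lambda_i(\sigma)=\lambda_j(\sigma)$ for all $\sigma$, then $w_i/w_j$ is rational, and so $i=j$.

(c) By \eqref{eq:trace}, $\tau(y_\sigma)=\sigma(\sum_E\dim E/f_E)=1$, so $Y_\sigma$ contains $\one$. If $\sigma$ fixes $\FPdim(\mcC)$ then $\FPdim(Y_\sigma)=1$. It follows that $Y_\sigma\cong\one$, and that $\sigma$ fixes every $f_E$. Thus $K=\Q(\FPdim(\mcC))$. The ratio of two distinct conjugates of $\FPdim(\mcC)$ is a positive unit other than $1$, hence is irrational. This gives $\delta\leq s$, and $s\leq r$ is clear.

(d) Let $v$ be a valuation over a prime $p\nmid R(\mcC)$. Then $v(f_E)=0$, so the coefficients of $e_E$ in the basis $\Irr(\mcC)$ are $v$-integral. Let $\sigma$ lie in the inertia group of $v$, and suppose that $\sigma E\neq E$. Then all coefficients of $e_E=e_E(e_E-\sigma(e_E))$ have positive valuation. Since $e_E=e_E^n$ for all $n$, this forces $e_E=0$, a contradiction. So the inertia group fixes every $f_E$.
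\end{proof}

\subsection{The Irrational Core}

\begin{definition}
The \textbf{irrational core} of $\mcC$ is the fusion subcategory $\mcB$ generated by the simple summands of the objects $Y_\sigma$, $\sigma\in G$.
\end{definition}

The name is explained by part (b) of the next theorem. Part (a) extends \cite[Lemma 3.4]{Li} beyond modular categories.

\begin{theorem}\label{thm:core}
Let $\mcB$ be the irrational core of a fusion category $\mcC$.
\begin{enumerate}
\item[(a)] $w_0=1/\FPdim(\mcB)$.
\item[(b)] $\mcB$ has integer index in $\mcC$, and it is contained in every fusion subcategory of integer index. In particular $\mcB$ is trivial if and only if $\mcC$ is weakly integral.
\item[(c)] $\mcB$ and $\mcC$ have the same field $K$, the same number $s$ of commensurability classes and the same weights. Moreover $R(\mcB)$ divides $R(\mcC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $y=\sum_{\sigma\in G}y_\sigma$. We have $0<\lambda_i(\sigma)\leq\FPdim(Y_\sigma)=\lambda_0(\sigma)$, and for $i\neq0$ the second inequality is strict for some $\sigma$. Therefore $(y/\FPdim(y))^n$ converges to $e_0$, and so $e_0\in K_0(\mcB)\ot\RR$. Since $y$ contains $\one$ and generates $\mcB$, some power of $y$ acts on $K_0(\mcB)$ by a matrix with positive entries. By the Perron-Frobenius theorem, the eigenvalue $\FPdim(y)$ of $y$ on $K_0(\mcB)\ot\RR$ is simple. Both $e_0$ and $\sum_{X\in\Irr(\mcB)}\FPdim(X)X$ are eigenvectors for it. As $\FPdim(e_0)=1$, we get
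\[
e_0=\frac{1}{\FPdim(\mcB)}\sum_{X\in\Irr(\mcB)}\FPdim(X)\,X.
\]
Now apply $\tau$.

(b) By (a) the index of $\mcB$ is $w_0\FPdim(\mcC)$. This is rational, hence an integer.

Let $\mcD\subset\mcC$ be any fusion subcategory. For an irreducible representation $E'$ of $K_0(\mcD)\ot\CC$, let $m_{E,E'}$ be its multiplicity in $E$. The functional $\tau$ of $\mcC$ restricts to that of $\mcD$, so \eqref{eq:trace} gives
\begin{equation}\label{eq:restrict}
\frac{1}{f_{E'}}=\sum_E\frac{m_{E,E'}}{f_E}.
\end{equation}
Apply $\sigma\in\Gamma$ to this equation. For $X\in\Irr(\mcD)$ we find that the multiplicity of $X$ in $Y_\sigma$ is
\[
\tau(y_\sigma X^*)=\sum_E\frac{\Tr_E(X^*)}{\sigma(f_E)}=\sum_{E'}\frac{\Tr_{E'}(X^*)}{\sigma(f_{E'})}.
\]
The last sum is the multiplicity of $X$ in the object $Y^{\mcD}_\sigma$ that Proposition \ref{prop:Y} attaches to $\mcD$. So $Y^\mcD_\sigma$ is a summand of $Y_\sigma$. If $\mcD$ has integer index, then
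\[
\FPdim(Y_\sigma^\mcD)=\frac{\FPdim(\mcD)}{\sigma(\FPdim(\mcD))}=\frac{\FPdim(\mcC)}{\sigma(\FPdim(\mcC))}=\FPdim(Y_\sigma).
\]
Hence $Y_\sigma\cong Y_\sigma^\mcD$ for all $\sigma$, and $\mcB\subset\mcD$.

(c) The fields agree by (b) and Corollary \ref{cor:basic}(c). We have just seen that $Y_\sigma^\mcB\cong Y_\sigma$. So by Corollary \ref{cor:basic}(b) the idempotents $e_i$ of the two categories agree, and with them the weights. Finally, let $v$ lie over a prime $p\nmid R(\mcC)$. By \eqref{eq:restrict} the inverse of every formal codegree of $\mcB$ is $v$-integral, so $p\nmid R(\mcB)$.
\end{proof}

The core and the rank together control the whole category. The proof is Landau's argument on unit fractions \cite{La}, which is also used in \cite[Proposition 8.38]{ENO} and \cite{Li}.

\begin{prop}\label{prop:landau}
If $\mcC$ has rank $r$ and irrational core $\mcB$, then
\[
\FPdim(\mcC)\leq\big(r\FPdim(\mcB)\big)^{2^{r-1}}.
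\]
\end{prop}

\begin{proof}
Write $\beta=\FPdim(\mcB)$. The rational numbers $c$ for which $c\beta$ is an algebraic integer form a group $\frac1Q\Z$, with $Q$ a positive integer. The algebraic integer $\beta/Q$ is totally positive and is the largest of its conjugates, so $Q\leq\beta$. For $E\in\Pi_0$ we have $f_E=m_E\beta/Q$ with $m_E$ a positive integer. Repeat each $m_E$ exactly $\dim E$ times and arrange the resulting numbers as $m_1\leq\dots\leq m_t$. Then $t\leq r$, and Theorem \ref{thm:core}(a) becomes
\[
\frac1{m_1}+\dots+\frac1{m_t}=\frac1Q.
\]
For $j\leq t$ the difference $1/Q-\sum_{i<j}1/m_i$ is positive, so it is at least $1/(Qm_1\cdots m_{j-1})$. It is also at most $r/m_j$. Thus $m_j\leq rQm_1\cdots m_{j-1}$, and by induction $m_j\leq(rQ)^{2^{j-1}}$. Therefore $\FPdim(\mcC)\leq m_t\beta/Q\leq(r\beta)^{2^{r-1}}$.
\end{proof}

\section{The Dimension of the Irrational Core}

Two families of examples show what a bound for the core must depend on. In both of them $\delta=2$, and $\sigma$ denotes the non-trivial element of $G$.

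\begin{itemize}
\item Let $\mathrm{Fib}$ be the Fibonacci category, with $X^{\ot2}\cong\one\oplus X$. For the Deligne power $\mathrm{Fib}^{\boxtimes n}$ we have $Y_\sigma=(\one\oplus X)^{\boxtimes n}$, so this category is its own core. It has radical $5$ and $s=n+1$ classes, and its dimension is $\big(\frac{5+\sqrt5}{2}\big)^n$.
\item For every $n\geq2$ there is a near-group category with $n$ invertible objects $g$ and one further simple object $X$, where $X^{\ot 2}\cong nX\oplus\bigoplus_g g$ \cite{RW}. Its formal codegrees are $n$ and $n+d_\pm^2$, with $d_\pm=\frac12(n\pm\sqrt{n^2+4n})$. Here $Y_\sigma=\one\oplus X$, so again the category is its own core. It has $s=3$, its radical is the product of the primes dividing $n(n+4)$, and its Frobenius-Perron dimension exceeds $n^2$.
\end{itemize}

So neither $s$ nor the radical bounds the core by itself. Our main estimate says that together they do.

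\begin{theorem}\label{thm:main}
Let $\mcC$ be a fusion category with irrational core $\mcB$ and with $s$ commensurability classes. Let $\delta\leq s$ be the degree of $\FPdim(\mcC)$ over $\Q$, and put $R=R(\mcB)$. Then every weight satisfies
\[
\log(1/w_i)\leq 10\,s\,\delta^{7/2}R^{3/2}\log(15sR).
\]
In particular, this bound holds for $\log\FPdim(\mcB)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:core} we may assume that $\mcC=\mcB$, and the last assertion is the case $i=0$. Put $B=\max_i\log(1/w_i)$. If $\delta=1$ then $s=1$ and $B=0$. So we may assume that $\delta\geq2$ and $B\geq1$. Then $R\geq2$ by Corollary \ref{cor:basic}(d).

Choose $i$ with $\log(1/w_i)=B$. All conjugates of $w_i$ lie in $(0,1]$, and $v_p(w_i)\geq0$ for $p\nmid R$. By Remark \ref{rem:basic}(3),
\[
B\leq-\log N_{K/\Q}(w_i)\leq-\delta\sum_{p\mid R}v_p(w_i)\log p.
\]
For $j\neq i$, the conjugates of $w_i/w_j$ lie in $[e^{-B},e^B]$. We apply Lemma \ref{lem:denominator} below, and then Corollary \ref{cor:sum} with $H=2B$, to obtain
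\begin{equation}\label{eq:self}
B\leq s\delta^2\log(1+2.1\,\delta^3B)+b,\qquad b=4.25\,s\,\delta^{7/2}R^{3/2}\log(15sR).
\end{equation}

Put $a=s\delta^2$. We have $1+2.1\,\delta^3B\leq3\delta^3B$. Also $a\log B\leq B/2+a\log(2a)-a$, by the inequality $\log x\leq x-1$ at $x=B/(2a)$. So \eqref{eq:self} gives
\[
B\leq2a\log(6s\delta^5/e)+2b\leq12\,s\,\delta^2\log(15sR)+2b,
\]
where we used $\delta\leq s$. Since $\delta^{3/2}R^{3/2}\geq8$, the first term on the right is at most $1.5\,s\,\delta^{7/2}R^{3/2}\log(15sR)$. The theorem follows.
\end{proof}

\begin{remark}
For fixed $\delta$ and $R$ the bound is $O(s\log s)$. The categories $\mathrm{Fib}^{\boxtimes n}$ show that it cannot be improved by more than the factor $\log s$.
\end{remark}

\subsection{Congruences Between Commensurability Classes}

It remains to prove the two results used above. Three ideas in this subsection are taken from Li's treatment of modular categories \cite{Li}: to bound denominators by valuations of differences of character values, to compare with a cyclotomic unit of small height, and to use one lift of Frobenius for all primes over $p$. We give complete proofs of the versions that we need.

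Let $U$ be the group of totally positive units of $K$. Call $z\in K$ \textbf{admissible} if it is irrational and totally positive, and $\sigma(z)/z\in U$ for all $\sigma\in G$. For example, $w_i/w_j$ is admissible when $i\neq j$. For admissible $z$, let $M_z\subset U$ be the group generated by the units $\sigma(z)/z$. It is non-trivial and $G$-stable. If $v$ is a valuation over $p$, we set
\[
c_p(z)=\min_{\sigma\in G}v\big(\sigma(z)/z-1\big)=\min_{u\in M_z}v(u-1).
\]
The two minima agree because the units $u$ with $v(u-1)\geq c$ form a group. The number $c_p(z)$ is finite and non-negative. It does not depend on $v$, since $M_z$ is $G$-stable.

\begin{lemma}\label{lem:denominator}
For every $i$ and every prime $p$ we have $-v_p(w_i)\leq\sum_{j\neq i}c_p(w_i/w_j)$.
\end{lemma}

\begin{proof}
Fix $v$ over $p$. If $z=w_i/w_j$ then $\sigma(z)/z=\lambda_i(\sigma)/\lambda_j(\sigma)$. So for each $j\neq i$ there is $\sigma_j\in G$ with $v(\lambda_i(\sigma_j)-\lambda_j(\sigma_j))=c_p(w_i/w_j)$. By Corollary \ref{cor:basic}(a),
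\[
e_i=\prod_{j\neq i}\frac{y_{\sigma_j}-\lambda_j(\sigma_j)}{\lambda_i(\sigma_j)-\lambda_j(\sigma_j)}.
\]
The product of the numerators has algebraic integer coefficients in the basis $\Irr(\mcC)$. Taking the coefficient of $\one$ gives the result.
\end{proof}

For totally positive $x\in K$ put
\[
\ell(x)=\sum_{\sigma\in G}\log\sigma(x)\cdot\sigma^{-1}\in\RR[G].
\]
The map $\ell$ is injective, and $\ell(x^\alpha)=\alpha\,\ell(x)$ for $\alpha\in\Z[G]$. We write $\|\cdot\|$ for the largest absolute value of a coefficient. This norm is invariant under multiplication by elements of $G$. If $1\neq u\in U$, then $u+u^{-1}-2$ is a totally positive algebraic integer, so one of its conjugates is at least $1$. Hence
\begin{equation}\label{eq:gap}
\|\ell(u)\|\geq\log\tfrac{3+\sqrt5}{2}>0.96\qquad(1\neq u\in U).
\end{equation}

In the rest of this subsection $R=R(\mcC)$, the element $z$ is admissible, and $H$ is a number with $|\log\sigma(z)-\log\sigma'(z)|\leq H$ for all $\sigma,\sigma'\in G$.

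\begin{lemma}\label{lem:small}
There are a unit $1\neq\eta\in U$ and an integer $k\geq1$ such that $\eta^k\in M_z$ and
\[
k\leq(1+1.05\,\delta^3H)^{\delta},\qquad\|\ell(\eta)\|\leq\delta\sqrt{2\delta R}\,\log(15\delta R).
\]
\end{lemma}

\begin{proof}
Since $z$ is irrational, $\ell(z)$ is not a multiple of $\sum_\sigma\sigma$. So there is a character $\chi\neq1$ of $G$ with $\chi(\ell(z))\neq0$. Let $n$ be its order, and let $\Xi$ be the set of its $\varphi(n)$ Galois conjugates. Put
\[
\pi=\sum_{\psi\in\Xi}\sum_{\sigma\in G}\ol{\psi(\sigma)}\,\sigma\in\Z[G].
\]
A character of $G$ takes the value $\delta$ on $\pi$ if it lies in $\Xi$, and the value $0$ otherwise. So $W=\pi\,\RR[G]$ has dimension $\varphi(n)$, and the coefficients of $\pi$ sum to zero. Their absolute values sum to at most $\delta^2$. It follows that
\[
z^\pi\in M_z,\qquad z^\pi\neq1,\qquad\|\ell(z^\pi)\|\leq\delta^2H.
\]

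We first define $k$. By \eqref{eq:gap}, $L=\ell(U)\cap W$ is a discrete subgroup of $W$. Let $L'=\Z[G]\,\ell(z^\pi)$, a subgroup of $L\cap\ell(M_z)$. The kernel of $\chi:\Z[G]\to\Z[\zeta_n]$ annihilates $\pi$. So $L'$ is a non-zero cyclic $\Z[\zeta_n]$-module without $\Z$-torsion, and is therefore isomorphic to $\Z[\zeta_n]$. If $\chi(\gamma)=\zeta_n$, then the vectors $\gamma^j\ell(z^\pi)$ with $0\leq j<\varphi(n)$ form a basis of $L'$. In particular $L'$ has finite index $k$ in $L$, and each coset has a representative of norm at most $\delta^3H/2$. By \eqref{eq:gap}, the balls of radius $0.48$ in $W$ around these representatives are disjoint. Comparing volumes,
\[
k\leq\left(\frac{0.48+\delta^3H/2}{0.48}\right)^{\varphi(n)}\leq(1+1.05\,\delta^3H)^\delta.
\]
Every $\eta\in U$ with $\ell(\eta)\in W$ satisfies $\eta^k\in M_z$.

We now construct $\eta$. Regard the members of $\Xi$ as even primitive Dirichlet characters. They have a common conductor $m$, and they cut out a field $K_\chi\subset K\cap\Q(\zeta_m)$ of degree $n$. The primes dividing $m$ ramify in $K$, so they divide $R$. A primitive character modulo $p^c$ has order divisible by $p^{c-1}$ if $p$ is odd, and by $2^{c-2}$ if $p=2$. Hence $m$ divides $2nR$, and $m\leq2\delta R$.

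Let $\xi=N_{\Q(\zeta_m)/K_\chi}(1-\zeta_m)$. It is totally positive because $K_\chi$ is real, and each $\sigma(\xi)/\xi$ is a unit. So $\eta=\xi^\pi$ lies in $U$, and
\[
\ell(\eta)=\pi\,\ell(\xi)=\sum_{\psi\in\Xi}\psi(\ell(\xi))\sum_{\sigma\in G}\ol{\psi(\sigma)}\,\sigma\in W.
\]
By Dirichlet's formula for $L(1,\psi)$ \cite[Theorem 4.9]{W},
\[
|\psi(\ell(\xi))|=\frac\delta n\,\Big|\sum_{j\in(\Z/m)^\times}\ol{\psi(j)}\log|1-\zeta_m^j|\Big|=\frac\delta n\sqrt m\,|L(1,\psi)|\qquad(\psi\in\Xi).
\]
We have $L(1,\psi)\neq0$ \cite[Corollary 4.4]{W}, so $\eta\neq1$. Partial summation gives $|L(1,\psi)|\leq\log m+2$. Thus $\|\ell(\eta)\|\leq\delta\sqrt m\,(\log m+2)$, and the stated bound follows since $2e^2<15$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $1\neq\eta\in U$ and $\eta^k\in M_z$ with $k\geq1$. Then for every prime $p$,
\[
c_p(z)\log p\leq v_p(k)\log p+2\delta(p+1)\|\ell(\eta)\|.
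\]
\end{lemma}

\begin{proof}
Choose a prime $\mathfrak p$ of $K$ over $p$, and $\rho\in G$ with $\rho(x)\equiv x^p\pmod{\mathfrak p}$ for all integers $x$ of $K$. Since $G$ is abelian, the same congruence holds at every prime over $p$. Put $\mu=\eta^p/\rho(\eta)\in U$. Then $\mu^k\in M_z$, and
\[
0<(p-1)\|\ell(\eta)\|\leq\|\ell(\mu)\|\leq(p+1)\|\ell(\eta)\|.
\]
For every valuation $v$ over $p$ we have $v(\mu-1)>0$, and hence $v(\mu-1)\geq1/\delta$.

We use two consequences of the binomial theorem. If $0<v(x-1)\leq\frac1{p-1}$, then $v(x^p-1)\geq p\,v(x-1)$. If $v(x-1)>\frac1{p-1}$, then $v(x^j-1)=v(x-1)+v_p(j)$ for all $j\geq1$.

Let $q\geq1$ be the least power of $p$ with $q>\delta/(p-1)$, so that $q\leq2\delta$. By these two facts $v(\mu^q-1)>\frac1{p-1}$, and therefore
\[
c_p(z)\leq v(\mu^{qk}-1)=v(\mu^q-1)+v_p(k).
\]
This holds for every $v$ over $p$. So the non-zero integer $N_{K/\Q}(\mu^q-1)$ has $p$-adic valuation at least $\delta(c_p(z)-v_p(k))$. On the other hand $|x-1|\leq\max(1,x)$ for $x>0$, so this integer has absolute value at most $\exp(\delta q\|\ell(\mu)\|)$. Hence $(c_p(z)-v_p(k))\log p\leq q\|\ell(\mu)\|$, as required.
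\end{proof}

\begin{corollary}\label{cor:sum}
$\displaystyle\sum_{p\mid R}c_p(z)\log p\leq\delta\log(1+1.05\,\delta^3H)+4.25\,\delta^{5/2}R^{3/2}\log(15\delta R)$.
\end{corollary}

\begin{proof}
Take $\eta$ and $k$ from Lemma \ref{lem:small}. Since $\sum_{p\mid R}(p+1)\leq3R/2$, Lemma \ref{lem:lift} bounds the sum by $\log k+3\delta R\,\|\ell(\eta)\|$. Now use $3\sqrt2<4.25$.
\end{proof}

\section{Fusion Categories of Given Rank and Exponent}

The central open problem on fusion categories of given rank is the following \cite{O1}:

\begin{question}\label{q:ostrik}
Are there only finitely many fusion categories of rank $r$, up to equivalence?
\end{question}

A bound on $\FPdim(\mcC)$ bounds the rank and all fusion coefficients. By Ocneanu rigidity \cite[Theorem 2.28]{ENO}, it therefore leaves only finitely many categories. So Proposition \ref{prop:landau} and Theorem \ref{thm:core} reduce Question \ref{q:ostrik} to fusion categories with no proper fusion subcategory of integer index. Theorem \ref{thm:main} then reduces it, effectively, to bounding their radicals.

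\subsection{Effective Finiteness}

\begin{theorem}\label{thm:effective}
Let $\mcC$ be a fusion category of rank $r$. Then
\[
\log\FPdim(\mcC)\leq6\cdot2^r\,r^{9/2}R^{3/2}\log(15rR),
\]
where $R$ may be taken to be any of the following:
\begin{enumerate}
\item[(a)] the radical of the irrational core of $\mcC$;
\item[(b)] the product of the primes dividing the norm of $\dim(\mcC)$;
\item[(c)] if $\mcC$ is spherical, the product of the primes dividing its Frobenius-Schur exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mcB$ be the core and let $R=R(\mcB)$. Since $\delta\leq s\leq r$, Proposition \ref{prop:landau} and Theorem \ref{thm:main} give
\[
\log\FPdim(\mcC)\leq2^{r-1}\big(\log r+10\,r^{9/2}R^{3/2}\log(15rR)\big),
\]
which proves (a). By Theorem \ref{thm:core}(c) and Proposition \ref{prop:Y}(b), the number in (a) divides the number in (b). The numbers in (b) and (c) are equal by the Cauchy theorem for spherical fusion categories \cite[Theorem 3.9]{BNRW}.
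\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(a)] There is an algorithm which, given $r$ and $N$, lists the Grothendieck rings of all fusion categories $\mcC$ of rank $r$ such that $R(\mcC)$ divides $N$. The list includes those of all spherical fusion categories of rank $r$ and Frobenius-Schur exponent $N$.
\item[(b)] Fix $r$ and $\epsilon>0$. All but finitely many fusion categories $\mcC$ of rank $r$ satisfy $R(\mcC)\geq(\log\FPdim(\mcC))^{2/3-\epsilon}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:effective} gives an explicit finite list of candidate fusion rings, and $R(\mcC)$ can be computed from the ring. A fusion ring is categorifiable if and only if a finite system of polynomial equations and inequations over $\Q$ has a complex solution \cite{DHW}, and this is decidable. This proves (a). Part (b) follows from Theorem \ref{thm:effective} and Ocneanu rigidity.
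\end{proof}

Since Theorem \ref{thm:main} does not involve the rank, it also bears on the open question of whether the global dimensions of spherical fusion categories form a discrete set \cite{O4,S}.

\begin{corollary}
Let $\mcC$ be a spherical fusion category, and let $s$, $\delta$ and $R$ be as in Theorem \ref{thm:main}. Then
\[
\FPdim(\mcC)\leq\dim(\mcC)\cdot\exp\big(20\,s\,\delta^{7/2}R^{3/2}\log(15sR)\big).
\]
In particular, only finitely many spherical fusion categories have $\dim(\mcC)$, $s$ and $R$ below given bounds.
\end{corollary}

\begin{proof}
Let $B=\max_i\log(1/w_i)$. Two conjugates of a formal codegree differ by a factor of at most $e^B$, since their ratio is a ratio of weights. Both $\FPdim(\mcC)$ and $\dim(\mcC)$ are formal codegrees, and the first divides the second by Proposition \ref{prop:Y}(b). Comparing norms gives $e^{-B}\FPdim(\mcC)\leq e^B\dim(\mcC)$.
\end{proof}

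Notice that our method cannot answer Question \ref{q:ostrik} without further categorical input. The fusion rings $X^2=\one+nX$ have rank two and quadratic formal codegrees, and the conclusion of Proposition \ref{prop:Y}(a) holds in them with $y_\sigma=\one+nX$. Yet their dimensions are unbounded, and a different argument is needed to exclude them for $n\geq2$ \cite{O1}.

We expect the true dependence on the radical to be polynomial. For the near-group categories of Section 3 this would say that $n$ is bounded by a fixed power of the product of the primes dividing $n(n+4)$. That statement follows from the $abc$ conjecture, but the known unconditional bounds \cite{SY} are exponential in a power of the radical, as is Theorem \ref{thm:main}. So the following is likely to be difficult:

\begin{conjecture}
For every $s$ there is a constant $c(s)$ such that the irrational core $\mcB$ of any fusion category with $s$ commensurability classes satisfies $\FPdim(\mcB)\leq R(\mcB)^{c(s)}$.
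\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang, Rank-finiteness for modular categories, \emph{J. Amer. Math. Soc.} 29 (2016), 857--881.

\bibitem{DHW} O. Davidovich, T. Hagge and Z. Wang, On arithmetic modular categories, arXiv:1305.2229.

\bibitem{DPP} J. Dong, S. Palcoux and A. Plessis, Classifying Grothendieck rings of fusion categories of rank four, arXiv:2609.33272.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005), 581--642.

\bibitem{Ev} J.-H. Evertse, On sums of $S$-units and linear recurrences, \emph{Compositio Math.} 53 (1984), 225--244.

\bibitem{JMNR} C. Jones, S. Morrison, D. Nikshych and E. C. Rowell, Rank-finiteness for $G$-crossed braided fusion categories, \emph{Transform. Groups} 26 (2021), 915--927.

\bibitem{KK} A. Kitaev and L. Kong, Models for gapped boundaries and domain walls, \emph{Comm. Math. Phys.} 313 (2012), 351--373.

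\bibitem{La} E. Landau, \"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante, \emph{Math. Ann.} 56 (1903), 671--676.

\bibitem{LW} M. Levin and X.-G. Wen, String-net condensation: a physical mechanism for topological phases, \emph{Phys. Rev. B} 71 (2005), 045110.

\bibitem{Li} B. Li, Dimension bounds for modular fusion categories, arXiv:2612.33047.

\bibitem{O1} V. Ostrik, Fusion categories of rank 2, \emph{Math. Res. Lett.} 10 (2003), 177--183.

\bibitem{O2} V. Ostrik, On formal codegrees of fusion categories, \emph{Math. Res. Lett.} 16 (2009), 895--901.

\bibitem{O3} V. Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015), 373--396.

\bibitem{O4} V. Ostrik, Remarks on global dimensions of fusion categories, in \emph{Tensor categories and Hopf algebras}, Contemp. Math. 728, Amer. Math. Soc., 2019, 169--180.

\bibitem{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms, preprint, 2026.

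\bibitem{S} A. Schopieray, The dimension block of a spherical fusion category, arXiv:2609.35287.

\bibitem{SY} C. L. Stewart and K. Yu, On the $abc$ conjecture, II, \emph{Duke Math. J.} 108 (2001), 169--181.

\bibitem{W} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
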